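\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\EZ}{EZ}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\inv}{inv}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\barA}{\bar{\mathcal{A}}}
\newcommand{\barB}{\bar{\mathcal{B}}}
\newcommand{\barC}{\bar{\mathcal{C}}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}{{\underline{r}(\lambda)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
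\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the orbifold decomposition]
{A short proof of the orbifold decomposition for a noncommutative
symmetric quotient stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anno, Baranovsky and Logvinenko
which decomposes the Hochschild homology of the symmetric powers of a
small DG category. We prove its chain level form: their explicit maps
are mutually inverse homotopy equivalences. All the homotopies needed
come from a single one, the concatenation of two bar chains.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

This paper simplifies the computation of the Hochschild homology of
symmetric powers of DG categories. We work over a field $\kk$ of
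characteristic $0$.

The prototype is the following formula of Etingof and Oblomkov
\cite[Theorem 3.1]{EO06}. For a partition $\lambda \vdash n$ with
$r_i(\lambda)$ parts of size $i$, and a graded space or a complex $E$, put
$$ \Sym^{\rl} E := \Sym^{r_1(\lambda)} E \otimes \dots \otimes
\Sym^{r_n(\lambda)} E. $$
Then for any associative algebra $A$ over $\mathbb{C}$
\begin{equation}
\label{eqn-eo}
\HH_\bullet(A^{\otimes n} \rtimes S_n) \cong
\bigoplus_{\lambda \vdash n} \Sym^{\rl} \HH_\bullet(A).
\end{equation}

For a small DG category $\A$, the symmetric power
$\sym^n \A := \A^{\otimes n} \rtimes S_n$ plays the role of the stack
$[X^n/S_n]$. The analogue of \eqref{eqn-eo} was conjectured for smooth
and proper $\A$ in \cite[Conj.~3.24]{BFK23}. It was proved for all $\A$
by Anno, Baranovsky and Logvinenko \cite{ABL25} and, independently, by
Nordstr\"om \cite{Nor25a}. The version in \cite{ABL25} holds on the level
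of chains and has explicit maps in both directions, which the
applications in \cite[\S5]{ABL25} and \cite{GL25} require. This version,
\cite[Theorem 4.1]{ABL25}, is the one we prove:

\begin{theorem}[see Theorem \ref{thm-main}]
\label{thm-intro}
Let $\A$ be a small DG category and $n \geq 0$. For $\lambda \vdash n$
let $\sigma_\lambda \in S_n$ be the standard permutation of cycle type
$\lambda$ and $C(\sigma_\lambda)$ its centraliser. Both pairs of maps
\begin{small}
\begin{equation*}
\begin{tikzcd}[column sep = 0.9cm]
\HC_\bullet(\sym^n \A)
\ar[r, shift left, "\nu"]
&
\bigoplus\limits_{\lambda \vdash n}
\HC_\bullet(\A^{\otimes n};\sigma_\lambda)_{C(\sigma_\lambda)}
\ar[l, shift left, "\xi"]
\ar[r, shift left, "\sum f_\lambda"]
&
\bigoplus\limits_{\lambda \vdash n} \Sym^{\rl} \HC_\bullet(\A)
\ar[l, shift left, "\sum g_\lambda"]
\end{tikzcd}
\end{equation*}
\end{small}
are mutually inverse homotopy equivalences. In particular,
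$\HH_\bullet(\sym^n \A) \cong
\bigoplus_{\lambda \vdash n} \Sym^{\rl} \HH_\bullet(\A)$.
\end{theorem}

The maps are those of \cite{ABL25}, and we recall them all below. One
detail has to be added to their definition. The Alexander--Whitney map
inside $f_\lambda$ must be averaged in order to be defined on
coinvariant chains. This changes nothing on homology, see Remark
\ref{rem-aw}.

The earlier proofs have three steps: the decomposition over conjugacy
classes, the Eilenberg--Zilber theorem, and the case of one long cycle.
Each step has its own argument. In \cite{ABL25} the first step uses one
combinatorial homotopy and the long cycle uses two more. Of these two,
one is checked by a long case analysis and the other by signed counts of
matrices. The proofs in \cite{EO06} and \cite{Nor25a} work on homology
and quote the first two steps, with \cite{Nor25a} taking the first from
\cite{Nor25b}. They treat the long cycle by repeated use of Shapiro's
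lemma and by semi-free resolutions, respectively. Both then use a further
homotopy to show that the cyclic group acts trivially. A topological
argument for the long cycle, by the edgewise subdivision of \cite{BHM93}
and the circle action, is attributed in \cite{EO06} to Hesselholt.

We deduce all three steps from one identity. Let
$\eps\colon \barA \to \A$ be the bar complex, and let
$\mu\colon \barA \otimes_\A \barA \to \barA$ be the signed concatenation.
The Leibniz rule reads
\begin{equation}
\label{eqn-key}
d\mu + \mu d = \eps \otimes 1 - 1 \otimes \eps.
\end{equation}
It has two immediate consequences. First, any endomorphism of $\barA$
which preserves $\eps$ is homotopic to the identity. This settles the
first two steps. Second, the comultiplication of $\barA$ is a homotopy
equivalence. This settles the long cycle, because the long cycle maps of
\cite{ABL25} turn out to be the counit and the comultiplication composed
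with the Alexander--Whitney and the shuffle maps. No projective
resolutions, derived functors or geometric realisations are used, and the
cyclic group needs no homotopy of its own. The only result quoted in the
chain level proof is that the classical shuffle and Alexander--Whitney
formulas define chain maps.

The tools are known. The coalgebra structure of $\barA$ is standard, see
\cite[\S2.11]{AL21}. The view of $\barA$ as a categorical idempotent is
taken from \cite{Hog20} and \cite[\S5]{GHW20}, and Lemma
\ref{lem-idempotent} is an elementary case of the formalism of
\cite{BD, Hog20}. Lemma \ref{lem-unwind} is the usual unwinding of a
cyclically twisted trace, cf.~\cite{Kal13, MP18, Nor25a}, and shuffle
formulas for edgewise subdivision appear in \cite{McC93}. The averaging in
Proposition \ref{prps-nu-xi} is the classical way of removing a separable
subalgebra from a Hochschild complex, cf.~\cite[Theorem 1.2.13]{Lod98}.
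What we add is the factorisation of the maps of \cite{ABL25} in
Proposition \ref{prps-long-cycle} and the reduction of the whole theorem
to \eqref{eqn-key}.

Section \ref{sec-prelim} fixes the notation and proves \eqref{eqn-key}
and its consequences. Section \ref{sec-long-cycle} treats the long cycle.
Section \ref{sec-decomposition} proves Theorem \ref{thm-intro} and
restates it in terms of a symmetric algebra.

\section{Preliminaries}
\label{sec-prelim}

\subsection{DG categories, bimodules and complexes}

All DG categories are small. We write ${}_a\A_b$ for the morphisms
$b \to a$ in $\A$, and ${}_aM_b$ for the components of a DG $\A$-bimodule
$M$. If $M'$ is an $\A'$-bimodule, then $M \boxtimes M'$ is the
$(\A \otimes \A')$-bimodule obtained by tensoring the components over
$\kk$.

By a \emph{complex} we mean a chain complex $\dots \to P_1 \to P_0$ whose
terms are DG bimodules. The components of its differential $d$, and of
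all chain maps and homotopies, are closed bimodule maps of degree $0$. We
write $u \simeq v$ for homotopic maps. For $\A = \kk$ such a complex is
a twisted complex of DG $\kk$-modules, and a homotopy equivalence in our
sense is one of twisted complexes. Its homology is that of its direct sum
totalisation.

An element of $P_p$ has \emph{bar degree} $p$, and it also has an
internal degree. On tensor products
$d(x \otimes y) = dx \otimes y + (-1)^p x \otimes dy$ for $x \in P_p$.
Swapping elements of bar degrees $p,q$ and internal degrees $i,j$ gives
the sign $(-1)^{pq+ij}$. We display only the signs coming from bar
degrees. Whenever a formula rearranges morphisms, the Koszul sign for
their internal degrees is understood. These signs multiply under
composition, so they agree on both sides of every identity below.

\subsection{Equivariant DG categories and coinvariants}
\label{sec-coinvariants}

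Let a finite group $G$ act on $\A$ by DG automorphisms. The DG category
$\A \rtimes G$ of \cite[\S4.8]{GKL21} has the same objects as $\A$. Its
morphisms $b \to a$ are the sums $\sum_{\sigma \in G} \alpha_\sigma \sigma$
with $\alpha_\sigma \in {}_a\A_{\sigma b}$, and
$(\alpha\sigma)(\beta\tau) = \alpha\,\sigma(\beta)\,\sigma\tau$. Thus
$\sigma$ gives a closed degree $0$ isomorphism $b \to \sigma b$ for each
$b$, and $\sigma\beta\sigma^{-1} = \sigma(\beta)$. For $S_n$ permuting
the factors of $\A^{\otimes n}$ we obtain $\sym^n\A$. An empty tensor
product is $\kk$.

If a finite group $H$ acts on a complex $X$, we have chain maps
$$ \pr\colon X \to X_H, \quad x \mapsto [x], \qquad\qquad
\av\colon X_H \to X, \quad [x] \mapsto \frac{1}{|H|}\sum_{h \in H} hx, $$
with $\pr\av = 1$. For any chain map $w\colon X \to Y$ between complexes
with $H$-actions, equivariant or not, put $w_H := \pr w \av$. If $w$
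descends to the coinvariants, then $w_H$ is the induced map.

\begin{lemma}
\label{lem-average}
Let $u\colon X \to Y$ be $H$-equivariant and let $v$ be any homotopy
inverse of $u$. Then $u_H$ and $v_H$ are mutually inverse homotopy
equivalences.
\end{lemma}
\begin{proof}
The map $u$ commutes with the projector $\av\pr$. Hence
$v_Hu_H = \pr vu \av \simeq 1$ and $u_Hv_H = \pr uv \av \simeq 1$.
\end{proof}

We also use the following elementary fact. If $H$ permutes the summands
of $V = \bigoplus V_i$ transitively and $H_0$ is the stabiliser of $V_0$,
then the inclusion of $V_0$ induces an isomorphism
\begin{equation}
\label{eqn-orbit}
(V_0)_{H_0} \xrightarrow{\ \sim\ } V_H.
\end{equation}
The inverse moves $V_i$ to $V_0$ by an element of $H$, which is unique up
to $H_0$.

\subsection{Bar and Hochschild complexes}

The term $\barA_m$ of the \emph{bar complex} $\barA$ is spanned by the
tensors $\alpha_0|\alpha_1|\dots|\alpha_{m+1}$ of composable morphisms of
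$\A$. The category $\A$ acts on the two \emph{outer} entries $\alpha_0$
and $\alpha_{m+1}$, and the other entries are \emph{inner}. Number the
bars $0,\dots,m$. The face $d_i$ erases bar $i$ and composes its
neighbours, and the degeneracy $s_i$ replaces bar $i$ by $|1|$. The
differential is $d = \sum (-1)^i d_i$ for $m > 0$. The chain map
$\eps\colon \barA \to \A$ erases the only bar if $m = 0$, and is zero if
$m > 0$.

For a DG functor $F\colon \A \to \A$ and an $\A$-bimodule $M$ put
$$ \Tr_F M := \Bigl(\bigoplus_a {}_{Fa}M_a\Bigr) \Big/
\bigl\langle F(\alpha)x - x\alpha \;:\;
\alpha \in {}_a\A_b,\ x \in {}_{Fb}M_a \bigr\rangle. $$
The relations for $\alpha$ and $\beta$ imply those for $\alpha\beta$, so
it is enough to impose them for generators of $\A$. In particular,
\begin{equation}
\label{eqn-trace-product}
\Tr_{F \otimes F'}(M \boxtimes M') = \Tr_F M \otimes \Tr_{F'} M'.
\end{equation}
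The functor $\Tr_F$ is additive, so it preserves homotopies.

The \emph{$F$-twisted Hochschild complex} is
$\HC_\bullet(\A;F) := \Tr_F \barA$, and its homology is
$\HH_\bullet(\A;F)$. We omit $F$ when it is the identity. To recover the
usual description, identify the class of $\alpha_0|\dots|\alpha_{m+1}$
with $F(\alpha_{m+1})\alpha_0 \otimes \alpha_1 \otimes \dots \otimes \alpha_m$.
The chain $\alpha_0 \otimes \dots \otimes \alpha_m$ is then the class of
$\alpha_0|\dots|\alpha_m|1$, and its last face is
$F(\alpha_m)\alpha_0 \otimes \alpha_1 \otimes \dots \otimes \alpha_{m-1}$.

\subsection{Idempotent complexes}

In this subsection $\otimes$ stands for $\otimes_\A$.

\begin{defn}
A complex $P$ of $\A$-bimodules with a chain map $\eps\colon P \to \A$ is
\emph{idempotent} if:
\begin{enumerate}
\item[(I1)] there is a chain map $\Delta\colon P \to P \otimes P$ with
$(\eps \otimes 1)\Delta = 1 = (1 \otimes \eps)\Delta$;
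\item[(I2)] $\eps \otimes 1 \simeq 1 \otimes \eps$ as maps
$P \otimes P \to P$.
\end{enumerate}
\end{defn}

\begin{lemma}
\label{lem-bar}
The bar complex $\barA$ is idempotent, with
$$ \Delta(\alpha_0|\dots|\alpha_{m+1}) = \sum_{i=0}^m
(\alpha_0|\dots|\alpha_i|1) \otimes (1|\alpha_{i+1}|\dots|\alpha_{m+1}). $$
\end{lemma}
\begin{proof}
The two equalities in (I1) are clear. In $d\Delta$, for $1 \leq i \leq m$
the term $(\alpha_0|\dots|\alpha_i) \otimes (1|\alpha_{i+1}|\dots|\alpha_{m+1})$
arises from summand $i$ with the sign $(-1)^i$ and from summand $i-1$
with the sign $(-1)^{i-1}$, so it cancels. The other terms erase an
original bar $j \neq i$ in summand $i$, with the sign $(-1)^j$. They add
up to $\Delta d$.

For $x \in \barA_p$ and $y \in \barA_q$, let
$x \cdot y \in \barA_{p+q+1}$ be their concatenation, in which the last
entry of $x$ is composed with the first entry of $y$. Its bars are the
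$p+1$ bars of $x$ followed by those of $y$. Hence
$$ d(x \cdot y) = (dx + \eps x) \cdot y - (-1)^p\, x \cdot (dy + \eps y). $$
Put $\mu(x \otimes y) := (-1)^p x \cdot y$. Then
$\mu d(x \otimes y) = -(-1)^p dx \cdot y + x \cdot dy$. Since
$\eps x = 0$ unless $p = 0$, we get
$(d\mu + \mu d)(x \otimes y) = \eps x \cdot y - x \cdot \eps y$.
This is \eqref{eqn-key}, and it gives (I2).
\end{proof}

For an idempotent $P$, define $\Delta_n\colon P \to P^{\otimes_\A n}$ by
$\Delta_1 = 1$ and
$\Delta_n = (\Delta \otimes 1^{\otimes (n-2)})\Delta_{n-1}$. For
$1 \leq s \leq n$, let $\eps_s\colon P^{\otimes_\A n} \to P$ apply $\eps$
to all factors except the $s$-th. Put $e_n := \frac{1}{n}\sum_s \eps_s$.

\begin{lemma}
\label{lem-idempotent}
Let $P$ be idempotent.
\begin{enumerate}
\item[(a)] Any chain map $\phi\colon P \to P$ with $\eps\phi = \eps$ is
homotopic to the identity.
\item[(b)] The maps $\Delta_n$ and $e_n$ are mutually inverse homotopy
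equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
By (I1) and (I2),
\begin{gather*}
1 = (\eps \otimes 1)(\phi \otimes 1)\Delta \simeq
(1 \otimes \eps)(\phi \otimes 1)\Delta = \phi, \\
1 = (1 \otimes \eps \otimes 1)(\Delta \otimes 1) \simeq
(1 \otimes 1 \otimes \eps)(\Delta \otimes 1) = \Delta(1 \otimes \eps).
\end{gather*}
The first line is (a). The second line and (I1) show that $\Delta$ is a
homotopy equivalence. Hence so is $\Delta_n$. By (I1) and induction on
$n$ we have $\eps_s\Delta_n = 1$ for all $s$. So $e_n\Delta_n = 1$, and
(b) follows.
\end{proof}

\subsection{K\"unneth isomorphism}
\label{sec-kunneth}

Let $\B = \A^1 \otimes \dots \otimes \A^r$ be a tensor product of DG
categories. Collecting the entries which belong to each $\A^j$ identifies
$\barB_m$ with $\barA^1_m \boxtimes \dots \boxtimes \barA^r_m$. We write
its elements as $x_1 \times \dots \times x_r$. The shuffle map and the
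Alexander--Whitney map
$$ \EZ\colon \barA^1 \boxtimes \dots \boxtimes \barA^r \to \barB,
\qquad
\AW\colon \barB \to \barA^1 \boxtimes \dots \boxtimes \barA^r $$
are defined as follows. For $x_j$ of bar degree $m_j$ and $m = \sum m_j$,
\begin{equation}
\label{eqn-ez}
\EZ(x_1 \boxtimes \dots \boxtimes x_r) =
\sum_c (-1)^{\inv(c)}\, x_1^c \times \dots \times x_r^c.
\end{equation}
Here $c \in \{1,\dots,r\}^m$ runs over the words in which each $j$ occurs
$m_j$ times, and $\inv(c)$ counts the pairs $i < i'$ with $c_i > c_{i'}$.
The chain $x_j^c \in \barA^j_m$ has the same outer entries as $x_j$. It
has the inner entries of $x_j$, in order, at the positions $i$ with
$c_i = j$, and identities at the other inner positions. For
$x_1,\dots,x_r$ all of bar degree $m$,
\begin{equation}
\label{eqn-aw}
\AW(x_1 \times \dots \times x_r) = \sum_{m_1 + \dots + m_r = m}
(-1)^{\sum_{j<k} m_jm_k}\, x'_1 \boxtimes \dots \boxtimes x'_r,
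\end{equation}
where $x'_j$ is $x_j$ with all bars erased except those numbered from
$m_{j+1} + \dots + m_r$ to $m_j + \dots + m_r$.

These are the iterates of the classical maps between the tensor product
and the degreewise tensor product of simplicial modules, and they are
natural chain maps \cite[\S VIII.8]{ML63}. To agree with \cite{ABL25}, we
have conjugated the usual $\AW$ by the reversal of the factors. The map
$\EZ$ commutes with permutations of the factors, since exchanging the
letters $j$ and $j+1$ in $c$ changes $\inv(c)$ by $m_jm_{j+1}$ modulo $2$.

\begin{cor}
\label{cor-kunneth}
The maps $\EZ$ and $\AW$ are mutually inverse homotopy equivalences of
complexes of $\B$-bimodules.
\end{cor}
\begin{proof}
For complexes $P$ and $P'$ of bimodules over $\A$ and $\A'$ we have
$$ (P \boxtimes P') \otimes_{\A \otimes \A'} (P \boxtimes P') \cong
(P \otimes_\A P) \boxtimes (P' \otimes_{\A'} P'). $$
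Since $\boxtimes$ preserves homotopies, (I1) and (I2) pass from $P$ and
$P'$ to $P \boxtimes P'$. So both the source and the target of $\EZ$ are
idempotent. In bar degree $0$ both $\EZ$ and $\AW$ are the identity, so
they preserve $\eps$. Apply Lemma \ref{lem-idempotent}(a) to their two
composites.
\end{proof}

\section{Long cycle case}
\label{sec-long-cycle}

Let $n \geq 1$. The cycle $t = t_n = (1 \dots n)$ acts on
$\A^{\otimes n}$ by sending $(a_1,\dots,a_n)$ to
$(a_n,a_1,\dots,a_{n-1})$. In this section we compare
$\HC_\bullet(\A^{\otimes n};t)$ with $\HC_\bullet(\A)$.

\subsection{Notation}

We write a basic chain in $\HC_m(\A^{\otimes n};t)$ as a matrix
$(\alpha_{ij})$ with $0 \leq i \leq m$ and $1 \leq j \leq n$. Row $i$ is
the entry $\alpha_{i1} \otimes \dots \otimes \alpha_{in}$ of the chain.
The \emph{reading order} goes down the first column, then down the
second, and so on. In this order the $\alpha_{ij}$ are cyclically
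composable. We write $\pi_j := \alpha_{0j}\alpha_{1j}\cdots\alpha_{mj}$
for the composite of column $j$. The cycle $t$ acts on chains by rotating
the columns.

\subsection{Maps $f$ and $g$}

\begin{defn}[{\cite[Defns.~3.1, 3.2]{ABL25}}]
Define $f_n\colon \HC_\bullet(\A^{\otimes n};t) \to \HC_\bullet(\A)$ and
$g_n\colon \HC_\bullet(\A) \to \HC_\bullet(\A^{\otimes n};t)$ by
\begin{gather}
\label{eqn-f}
f_n\bigl((\alpha_{ij})\bigr) = \frac{1}{n}\sum_{s=1}^n
(\pi_{s+1}\cdots\pi_n\pi_1\cdots\pi_{s-1}\alpha_{0s})
\otimes \alpha_{1s} \otimes \dots \otimes \alpha_{ms},
\\
\label{eqn-g}
g_n(\alpha_0 \otimes \dots \otimes \alpha_m) =
\sum_{c \in \{1,\dots,n\}^m} (-1)^{\inv(c)}\, \beta^c.
\end{gather}
To form the matrix $\beta^c$, mark the positions
$(0,1), (1,c_1), \dots, (m,c_m)$. Fill them with
$\alpha_0,\dots,\alpha_m$ in the reading order, and fill the unmarked
positions with identities.
\end{defn}

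Rotating the columns permutes the summands of \eqref{eqn-f}. Thus
\begin{equation}
\label{eqn-f-invariant}
f_n \circ t = f_n.
\end{equation}

\subsection{Unwinding the cycle}

\begin{lemma}
\label{lem-unwind}
For any complex $P$ of $\A$-bimodules, the rule
$x_1 \boxtimes \dots \boxtimes x_n \mapsto x_1 \otimes \dots \otimes x_n$
defines an isomorphism
$\Tr_t(P^{\boxtimes n}) \cong \Tr(P^{\otimes_\A n})$.
\end{lemma}
\begin{proof}
Both sides are quotients of the complex
$$ \bigoplus_{a_1,\dots,a_n} {}_{a_n}P_{a_1} \otimes {}_{a_1}P_{a_2}
\otimes \dots \otimes {}_{a_{n-1}}P_{a_n}. $$
The category $\A^{\otimes n}$ is generated by the morphisms with some
$\alpha$ in one factor $j$ and identities in the others. On the left hand
side, such a generator equates multiplying $x_j$ by $\alpha$ on the right
with multiplying $x_{j+1}$ by $\alpha$ on the left, where
$x_{n+1} := x_1$. For $j < n$ these are the relations of
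$P^{\otimes_\A n}$, and for $j = n$ they are the relations of its trace.
\end{proof}

\begin{prps}
\label{prps-long-cycle}
The maps $f_n$ and $g_n$ are the rightward and the leftward composites in
\begin{small}
\begin{equation*}
\begin{tikzcd}[column sep = 1.5cm]
\HC_\bullet(\A^{\otimes n};t)
\ar[r, shift left, "\Tr_t \AW"]
&
\Tr_t(\barA^{\boxtimes n}) \cong \Tr(\barA^{\otimes_\A n})
\ar[l, shift left, "\Tr_t \EZ"]
\ar[r, shift left, "\Tr e_n"]
&
\HC_\bullet(\A).
\ar[l, shift left, "\Tr \Delta_n"]
\end{tikzcd}
\end{equation*}
\end{small}
Hence they are chain maps and mutually inverse homotopy equivalences.
\end{prps}
\begin{proof}
The chain $(\alpha_{ij})$ is the class of $x_1 \times \dots \times x_n$,
where $x_j = \alpha_{0j}|\dots|\alpha_{mj}|1$. The map $\eps_s$ kills all
terms of \eqref{eqn-aw} except the one with $m_s = m$. That term has the
sign $+$, and in it $x'_s = x_s$ and $\eps(x'_j) = \pi_j$ for $j \neq s$.
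Its image under $\eps_s$ is therefore
$$ \pi_1\cdots\pi_{s-1}\alpha_{0s}\,|\,\alpha_{1s}\,|\dots|\,
\alpha_{ms}\,|\,\pi_{s+1}\cdots\pi_n. $$
The class of this in $\Tr\barA$ is the $s$-th summand of \eqref{eqn-f}.
So the rightward composite is $f_n$.

The map $\Delta_n$ sends $\alpha_0|\dots|\alpha_m|1$ to a sum of terms
$x_1 \otimes \dots \otimes x_n$, one for each way of cutting
$\alpha_1,\dots,\alpha_m$ into consecutive blocks of sizes
$m_1,\dots,m_n \geq 0$. The inner entries of $x_j$ are the $j$-th block.
The first entry of $x_1$ is $\alpha_0$, and all other outer entries are
identities. By \eqref{eqn-ez}, the map $\EZ$ sends this term to
$\sum (-1)^{\inv(c)}\beta^c$, summed over the words $c$ in which each $j$
occurs $m_j$ times. Summing over $m_1,\dots,m_n$ gives \eqref{eqn-g}. So
the leftward composite is $g_n$.

The last assertion follows from Corollary \ref{cor-kunneth} and Lemma
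\ref{lem-idempotent}(b).
\end{proof}

\section{Noncommutative orbifold decomposition}
\label{sec-decomposition}

We now treat the two pairs of maps in Theorem \ref{thm-intro} in turn.

\subsection{From the semidirect product to the twisted Hochschild complexes}

Let a finite group $G$ act on $\A$ by DG automorphisms. Put
$$ \CC := \A \rtimes G, \qquad
W := \bigoplus_{\sigma \in G} \HC_\bullet(\A;\sigma). $$
An element $h \in G$ acts on $W$ by acting on every entry of a chain. It
sends the summand $\sigma$ to the summand $h\sigma h^{-1}$. Define
$\iota\colon W \to \HC_\bullet(\CC)$ on the summand $\sigma$ by
$$ \iota(\alpha_0 \otimes \dots \otimes \alpha_m) =
(\sigma^{-1} \circ \alpha_0) \otimes \alpha_1 \otimes \dots \otimes \alpha_m. $$
It is a chain map because
$\alpha_m \circ \sigma^{-1} = \sigma^{-1} \circ \sigma(\alpha_m)$ in $\CC$.

\begin{defn}[{\cite[Defn.~4.1]{ABL25}}]
Put $\xi := \iota\av\colon W_G \to \HC_\bullet(\CC)$. Define
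$\nu\colon \HC_\bullet(\CC) \to W_G$ by
$$ \nu(\alpha_0\sigma_0 \otimes \dots \otimes \alpha_m\sigma_m) =
[\tau_0(\alpha_0) \otimes \dots \otimes \tau_m(\alpha_m)],
\qquad \tau_i := (\sigma_i\cdots\sigma_m)^{-1}, $$
where the chain in brackets lies in the summand $\tau_0$ of $W$.
\end{defn}

\begin{prps}
\label{prps-nu-xi}
The maps $\nu$ and $\xi$ are mutually inverse homotopy equivalences.
\end{prps}
\begin{proof}
Let $N\colon \barC \to \barC$ replace each bar, independently of the
others, by the average of $h^{-1}|h$ over $h \in G$. That is,
$N(\gamma_0|\dots|\gamma_{m+1})$ is the average over
$(h_0,\dots,h_m) \in G^{m+1}$ of
$$ \gamma_0h_0^{-1}\,|\,h_0\gamma_1h_1^{-1}\,|\dots|\,h_m\gamma_{m+1}. $$
Erasing bar $i$ cancels $h_i$, so $N$ is a chain map and
$\eps N = \eps$. By Lemma \ref{lem-idempotent}(a), the map $p := \Tr N$
is homotopic to the identity of $\HC_\bullet(\CC)$. In degree $m$ it is
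the averaging projector for the following action of $G^{m+1}$:
$$ \gamma_0 \otimes \dots \otimes \gamma_m \;\mapsto\;
h_m\gamma_0h_0^{-1} \otimes h_0\gamma_1h_1^{-1} \otimes \dots \otimes
h_{m-1}\gamma_mh_m^{-1}. $$
So the quotient complex $K := \HC_\bullet(\CC)/\ker p$ has the terms
$K_m = \HC_m(\CC)_{G^{m+1}}$. The projection
$q\colon \HC_\bullet(\CC) \to K$ is a homotopy equivalence, with the
inverse induced by $p$.

It remains to identify $q$ with $\nu$. Grade $\HC_m(\CC)$ by $G^m$,
giving the chain
$x = \alpha_0\sigma_0 \otimes \dots \otimes \alpha_m\sigma_m$ the degree
$(\sigma_1,\dots,\sigma_m)$. The group $G^{m+1}$ permutes the graded
pieces transitively, by $\sigma_i \mapsto h_{i-1}\sigma_ih_i^{-1}$. The
map $\iota$ identifies $W_m$ with the piece of degree $(1,\dots,1)$. The
stabiliser of this piece is the diagonal copy of $G$. It acts by
conjugation, which is the given action on $W_m$. By \eqref{eqn-orbit},
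the chain map $q\iota$ induces an isomorphism of complexes
$\theta\colon W_G \to K$.

The element $(\tau_1,\dots,\tau_m,1) \in G^{m+1}$ sends $x$ to
$$ \alpha_0\tau_0^{-1} \otimes \tau_1(\alpha_1) \otimes \dots \otimes
\tau_m(\alpha_m) =
\iota\bigl(\tau_0(\alpha_0) \otimes \dots \otimes \tau_m(\alpha_m)\bigr). $$
Thus $\nu = \theta^{-1}q$, which is a chain map and a homotopy
equivalence. Finally, $\nu\xi = \theta^{-1}q\iota\av = \pr\av = 1$, so
$\xi$ is its homotopy inverse.
\end{proof}

\subsection{From the twisted Hochschild complexes to the symmetric powers}

Let $\lambda \vdash n$ have the parts $n_1 \leq \dots \leq n_r$, and put
$\sigma_\lambda := t_{n_1} \times \dots \times t_{n_r} \in S_n$. Its
centraliser is
$$ H := C(\sigma_\lambda) =
\bigl(\langle t_{n_1}\rangle \times \dots \times \langle t_{n_r}\rangle\bigr)
\rtimes S_{\rl}, $$
where $S_{\rl} := \prod_i S_{r_i(\lambda)}$ permutes the cycles of equal
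length. Apply $\Tr_{\sigma_\lambda}$ to the maps $\AW$ and $\EZ$ for
$\A^{\otimes n} = \A^{\otimes n_1} \otimes \dots \otimes \A^{\otimes n_r}$,
keeping their names. By \eqref{eqn-trace-product}, this gives the left
pair of maps in
\begin{small}
\begin{equation}
\label{eqn-three-complexes}
\begin{tikzcd}[column sep = 1cm]
\HC_\bullet(\A^{\otimes n};\sigma_\lambda)
\ar[r, shift left, "\AW"]
&
\bigotimes\limits_{j=1}^r \HC_\bullet(\A^{\otimes n_j};t_{n_j})
\ar[l, shift left, "\EZ"]
\ar[r, shift left, "\otimes f_{n_j}"]
&
\HC_\bullet(\A)^{\otimes r}.
\ar[l, shift left, "\otimes g_{n_j}"]
\end{tikzcd}
\end{equation}
\end{small}
The group $H$ acts on the first complex by permuting the factors of
$\A^{\otimes n}$. On the second, $t_{n_j}$ acts on the $j$-th factor and
$S_{\rl}$ permutes the factors. On the third, $H$ acts through $S_{\rl}$,
and the coinvariants are $\Sym^{\rl}\HC_\bullet(\A)$.

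\begin{defn}[{\cite[Defn.~4.4]{ABL25}}]
In the notation of \S\ref{sec-coinvariants}, put
$$ f_\lambda := (\otimes f_{n_j})_H \circ \AW_H, \qquad
g_\lambda := \EZ_H \circ\, (\otimes g_{n_j})_H. $$
\end{defn}

\begin{prps}
\label{prps-lambda}
The maps $f_\lambda$ and $g_\lambda$ are mutually inverse homotopy
equivalences between
$\HC_\bullet(\A^{\otimes n};\sigma_\lambda)_{C(\sigma_\lambda)}$ and
$\Sym^{\rl}\HC_\bullet(\A)$.
\end{prps}
\begin{proof}
Both pairs in \eqref{eqn-three-complexes} are mutually inverse homotopy
equivalences, by Corollary \ref{cor-kunneth} and Proposition
\ref{prps-long-cycle}. The map $\EZ$ is $H$-equivariant, as it is natural
in each factor and commutes with permutations of the factors. The map
$\otimes f_{n_j}$ commutes with $S_{\rl}$, so it is $H$-equivariant by
\eqref{eqn-f-invariant}. Apply Lemma \ref{lem-average} to each pair.
\end{proof}

\begin{remark}
\label{rem-aw}
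In \cite{ABL25} all four maps in \eqref{eqn-three-complexes} are taken to
descend to the coinvariants. The equivariant maps $\EZ$ and
$\otimes f_{n_j}$ do, and so does $\otimes g_{n_j}$, since it commutes
with $S_{\rl}$. The map $\AW$ descends on homology, where it is inverse to
$\EZ$, and there $\AW_H$ is the induced map. On chains the averaging in
$\AW_H$ is necessary. Indeed, let $\A$ be an algebra with $ab \neq ba$,
let $\lambda = (1,1)$, and take $x = a \otimes b$ and $y = 1 \otimes 1$
in $\HC_1(\A)$. Then $x \times y$ and $y \times x$ have the same class in
the coinvariants. Their images under $\AW$ differ in
$\Sym^2\HC_\bullet(\A)$ by the product of $ab - ba$ and $y$, which is not
zero.
\end{remark}

\subsection{The decomposition theorem}

Applying \eqref{eqn-orbit} to each conjugacy class of $S_n$, we identify
\begin{equation}
\label{eqn-classes}
\Bigl(\bigoplus_{\sigma \in S_n}
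\HC_\bullet(\A^{\otimes n};\sigma)\Bigr)_{S_n} =
\bigoplus_{\lambda \vdash n}
\HC_\bullet(\A^{\otimes n};\sigma_\lambda)_{C(\sigma_\lambda)}.
\end{equation}

\begin{theorem}
\label{thm-main}
Let $\A$ be a small DG category and $n \geq 0$. The maps
$\zeta_n := (\sum_\lambda f_\lambda)\,\nu$ and
$\eta_n := \xi\,(\sum_\lambda g_\lambda)$ are mutually inverse homotopy
equivalences between the twisted complexes $\HC_\bullet(\sym^n\A)$ and
$\bigoplus_{\lambda \vdash n}\Sym^{\rl}\HC_\bullet(\A)$. They induce
mutually inverse isomorphisms
$$ \HH_\bullet(\sym^n\A) \cong
\bigoplus_{\lambda \vdash n}\Sym^{\rl}\HH_\bullet(\A). $$
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{prps-nu-xi} for $S_n$ acting on
$\A^{\otimes n}$, followed by \eqref{eqn-classes} and Proposition
\ref{prps-lambda}. The second follows because, over a field of
characteristic $0$, homology commutes with tensor products and with
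coinvariants of finite groups.
\end{proof}

\begin{remark}
The homotopies are explicit and natural in $\A$, since each is obtained
by substituting $\mu$ into the proof of Lemma \ref{lem-idempotent}. For
example, in Proposition \ref{prps-nu-xi} the map
$\kappa := \Tr(\mu(N \otimes 1)\Delta)$ satisfies
$d\kappa + \kappa d = 1 - p$. As $p$ factors through $\nu$, we have
$p\xi\nu = p$. So $\kappa(1 - \xi\nu)$ is a homotopy between $1$ and
$\xi\nu$.
\end{remark}

\subsection{Symmetric algebra structure}

Summing over $n$ recovers \cite[Theorem 4.2]{ABL25}. Here $t$ is a formal
variable of degree $0$.

\begin{cor}
The maps $\sum_n\zeta_n$ and $\sum_n\eta_n$ are mutually inverse homotopy
equivalences between $\bigoplus_{n \geq 0}\HC_\bullet(\sym^n\A)$ and
$S^*(\HC_\bullet(\A) \otimes t\kk[t])$. Hence
$$ \bigoplus_{n \geq 0}\HH_\bullet(\sym^n\A) \cong
S^*\bigl(\HH_\bullet(\A) \otimes t\kk[t]\bigr). $$
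\end{cor}
\begin{proof}
For any $E$, the symmetric algebra of
$E \otimes t\kk[t] = \bigoplus_{i \geq 1}Et^i$ is the direct sum of
$\bigotimes_i\Sym^{r_i}(Et^i)$ over all finitely supported sequences
$(r_1,r_2,\dots)$ of non-negative integers. Each such sequence lists the
multiplicities of exactly one partition. Now apply Theorem \ref{thm-main}.
\end{proof}

\end{document}
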